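\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\EH}{\mathfrak S}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title{Einstein-Maxwell Moduli Spaces with Infinitely Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $N$, LeBrun and Koca--T{\o}nnesen-Friedman found classes $\Omega$ on ruled surfaces whose Einstein-Maxwell moduli space $\M_\Omega$ has at least $N$ components. We show that a single $\M_\Omega$ can have infinitely many components, and that the values of the normalized Einstein-Hilbert functional on it can be dense in an interval. This happens on every smooth surface of degree at least $12$ in $\CP^3$, for almost every class in an open cone. The cone contains K\"ahler classes, as well as all classes of positive square that violate the Hodge index inequality. The solutions are neither Einstein nor strongly Hermitian. In every degree at least $5$ we also solve the Einstein-Maxwell equations in almost every class of positive square, and compute the infimum in LeBrun's Riemannian version of Calabi's variational problem.
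\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $h$ and a real $2$-form $F=F^++F^-$ on a compact oriented $4$-manifold $M$ solve the \emph{Einstein-Maxwell equations} if
\begin{equation}\label{em}
dF=0,\qquad d\star F=0,\qquad [r+F\circ F]_0=0 .
\end{equation}
Here $r$ is the Ricci tensor, $[\;]_0$ is the trace-free part, and $2$-forms are composed as endomorphisms, so that $[F\circ F]_0=2F^+\circ F^-$. The scalar curvature of a solution is constant. An Einstein metric solves \eqref{em} with any self-dual harmonic $F$. A constant scalar curvature K\"ahler (cscK) metric solves it with $F=\omega+\rho_0/2$, where $\omega$ is the K\"ahler form and $\rho_0$ the primitive Ricci form \cite{Le08}. A solution is \emph{strongly Hermitian} if $h$ and $F$ are invariant under a complex structure. The metric of such a solution is K\"ahler unless the surface is rational or ruled \cite{LeJGP}.

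Fix $\Omega\in H^2(M,\R)$ with $\Omega^2>0$, and let $\mathscr G_\Omega$ be the set of metrics for which the harmonic representative of $\Omega$ is self-dual. LeBrun \cite{Le08} introduced $\mathscr G_\Omega$ as the Riemannian analogue of a K\"ahler class, and proposed to study $\int\Scal^2dV$ on it. The solutions of \eqref{em} with $F^+\in\Omega$ are the critical points on $\mathscr G_\Omega$ of the normalized Einstein-Hilbert functional
$$\EH(h)=\mathrm{Vol}(h)^{-1/2}\int_M \Scal\,dV .$$
Their moduli space is
$$\M_\Omega=\{(h,F)\text{ solving \eqref{em}}\mid F^+\in\Omega\}/[\mathrm{Diff}_H(M)\times\R^+],$$
where $\mathrm{Diff}_H(M)$ consists of the diffeomorphisms acting trivially on $H^2(M,\R)$, and $\R^+$ rescales $h$ and $F^-$. The functional $\EH$ is constant on each connected component of $\M_\Omega$ (Propositions 1 and 2 of \cite{Le15}).

For every $N$ there is a class $\Omega$ such that $\M_\Omega$ has at least $N$ components. This was proved for Hirzebruch surfaces by LeBrun \cite[Theorem E]{Le15}, and for $S^2$-bundles over any Riemann surface by Koca and T{\o}nnesen-Friedman \cite[Theorem 2]{KT}. In both papers $\Omega$ depends on $N$, and only finitely many components are found in each class. The existence theory of strongly Hermitian solutions has since been developed much further, as part of weighted K\"ahler geometry \cite{AM,Lah,AMT,JP}, and there are new Einstein examples \cite{LiS,Oz}. We address two questions which this work does not answer. Do solutions exist in a general class $\Omega$, K\"ahler or not? And must $\M_\Omega$ have finitely many components when $\Omega$ is fixed?

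Let $M_n$ be the oriented $4$-manifold underlying a smooth surface of degree $n\ge5$ in $\CP^3$, and let $K$ be its canonical class. For $\Omega^2>0$ write
$$\Omega=aK+\eta,\qquad K\cdot\eta=0,\qquad \nu(\Omega)=\frac{(K\cdot\Omega)^2}{K^2\,\Omega^2}.$$
Thus $\nu>1$ when $\eta^2<0$, and $\nu<1$ when $\eta^2>0$. By the Hodge index theorem, K\"ahler classes have $\nu\ge1$. We call $\Omega$ \emph{irrational} if $\Omega^2>0$, $\eta^2\ne0$, and $\eta$ is not a real multiple of a rational class. This removes from the positive cone only one hypersurface and countably many $2$-planes.

\begin{theorem}\label{existence}
Let $n\ge5$ and let $\Omega$ be an irrational class on $M_n$. Then $\M_\Omega$ is non-empty, and
\begin{equation}\label{inf}
\inf_{\mathscr G_\Omega}\int\Scal^2dV=\inf_{\M_\Omega}\EH^2=32\pi^2K^2\max\{1,\nu(\Omega)\}.
\end{equation}
If $K\cdot\Omega\neq0$, there is a solution with $F^+$ symplectic. If $\nu(\Omega)>1$, then $\Omega$ or $-\Omega$ is the K\"ahler class of a cscK metric.
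\end{theorem}

Our main result answers the second question in the negative.

\begin{theorem}\label{components}
Let $n\ge12$. There is a number $\nu_0>1$ such that, for every irrational class $\Omega$ on $M_n$ with $\nu(\Omega)<\nu_0$, the values of $\EH$ on $\M_\Omega$ are dense in an interval of positive length. In particular, $\M_\Omega$ has infinitely many components.

The density still holds if one discards all solutions that are Einstein, K\"ahler or strongly Hermitian. If $\nu(\Omega)<1$, the right end point of the interval may be taken to be $-4\pi\sqrt{2K^2}$.
\end{theorem}

\begin{remark}
The number $-4\pi\sqrt{2K^2}$ is the Yamabe invariant of $M_n$ \cite{Le96}. When $1<\nu(\Omega)<\nu_0$, the two theorems give a K\"ahler class that contains a cscK metric and whose moduli space has infinitely many further components.
\end{remark}

The same phenomenon occurs with positive scalar curvature and small Betti numbers.

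\begin{theorem}\label{delpezzo}
Let $M=k\,\CP^2\#\overline{\CP}{}^2$ with $4\le k\le8$. If $\Omega^2>0$ and $\Omega$ is not a real multiple of a rational class, then the values of $\EH$ on $\M_\Omega$ are dense in an interval with left end point $4\pi\sqrt{2(9-k)}$ and positive length.
\end{theorem}

The method is as follows. A diffeomorphism $\Phi$ identifies $\M_\Omega$ with $\M_{\Phi^*\Omega}$, and by Ratner's theorem the classes $\Phi^*\Omega$ are dense in a quadric. It therefore suffices to solve \eqref{em} over a small open subset of that quadric, with non-constant $\EH$. We find such solutions near a K\"ahler-Einstein metric, chosen by means of a transversality property of the period map. The use of Ratner's theorem to propagate a local construction comes from Kapovich \cite{Ka} and Verbitsky \cite{Ve}, who applied it to abelian differentials and to hyperk\"ahler manifolds respectively. The symplectic forms from which we start are those used by Dr\u{a}ghici \cite{Dr} to compare the K\"ahler and symplectic cones.

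Section \ref{periods} contains the facts about periods and monodromy that we need. Section \ref{solutions} constructs solutions near a K\"ahler-Einstein metric. Theorems \ref{existence} and \ref{components} are proved in Section \ref{functional}, and Theorem \ref{delpezzo} in Section \ref{addendum}.

\section{Periods of surfaces in $\CP^3$}\label{periods}

Fix $n\geq 5$. Let $S_j$ be the space of forms of degree $j$ in four variables, let $U\subset S_n$ be the set of forms defining smooth surfaces, and let $\widetilde U$ be its universal cover. Each $t\in\widetilde U$ gives a surface $X_t$ and an isotopy class of diffeomorphisms $M_n\to X_t$, which we use to identify cohomology groups. Put $V=K^\perp\subset H^2(M_n,\R)$, so that
$$V\otimes\C=H^{2,0}\oplus H^{1,1}_0\oplus H^{0,2}$$
for each $t$. By the theorem of Aubin and Yau, $X_t$ has a unique K\"ahler metric $h$ with $r=-h$. Its self-dual and anti-self-dual harmonic forms represent the subspaces
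$$H^+=\R K\oplus\re H^{2,0},\qquad H^-=H^{1,1}_0\cap V .$$
The numbers $p=h^{2,0}$, $b=\dim H^-$ and $m=\dim_\C H^1(TX_t)$ are
$$p=\binom{n-1}{3},\qquad b=\frac{(n-1)(2n^2-4n+3)}3,\qquad m=\binom{n+3}3-16 .$$
Hence $3(b-2m)=n^3-12n^2-4n+87$, and
\begin{equation}\label{threshold}
2m>b\ \text{ for }5\le n\le11,\qquad 2m<b\ \text{ for }n\ge12 .
\end{equation}

We use two classical results.
\begin{itemize}
\item (Griffiths; see \cite[Chapter 6]{Vo}.) Let $R$ be the Jacobian ring of $X_t$. The Kodaira-Spencer map induces $R_n\cong H^1(TX_t)$, and residues identify $R_{n-4}$, $R_{2n-4}$, $R_{3n-4}$ with $H^{2,0}$, $H^{1,1}_0$, $H^{0,2}$. The derivative of the Hodge filtration in the direction $v\in H^1(TX_t)$ is, up to sign, the contraction $v\ip\,\cdot$. Up to non-zero constants it is multiplication in $R$.
\item (Ebeling \cite{Eb}, Beauville \cite{Be}.) The monodromy group $\Gamma$ of the family over $U$ has finite index in the isometry group of the lattice $V\cap H^2(M_n,\mathbb Z)$.
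\end{itemize}
The elements of $\Gamma$ are induced by orientation-preserving diffeomorphisms fixing $K$. By Borel's density theorem, and since $\Gamma$ contains Picard-Lefschetz reflections, $\Gamma$ is Zariski dense in $O(V\otimes\C)$.

The first lemma is a standard consequence of Ratner's theorem.

\begin{lemma}\label{orbit}
Let $\Lambda$ be a lattice with a non-degenerate integral symmetric form, and let $\Gamma$ have finite index in $O(\Lambda)$. Suppose that $\eta\in\Lambda\otimes\R$ is not a multiple of a lattice vector, that $\eta^2\neq0$, and that $\eta^\perp$ is indefinite of dimension at least $3$. Then $\Gamma\eta$ is dense in $\{\eta'\mid\eta'^2=\eta^2\}$.
\end{lemma}

\begin{proof}
Let $G$ and $H$ be the identity components of $O(\Lambda\otimes\R)$ and $O(\eta^\perp)$. The quadric is connected, so $G$ acts transitively on it. The group $\Gamma'=\Gamma\cap G$ is a lattice in $G$. The group $H$ is semisimple without compact factors, and so is generated by unipotent one-parameter subgroups. By \cite{Ra}, the closure of $\Gamma'H$ is $\Gamma'H'$ for a closed connected subgroup $H'\supset H$ in which $\Gamma'\cap H'$ is a lattice.

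The $H$-module $\mathfrak g/\mathfrak h\cong\eta^\perp$ is irreducible, so $H'=H$ or $H'=G$. In the first case Borel's density theorem shows that the fixed space of $\Gamma'\cap H$ is $\R\eta$. This space is rational, a contradiction. Hence $H'=G$.
\end{proof}

In particular, if $\Omega=aK+\eta$ is irrational, then
\begin{equation}\label{dense}
\Gamma\Omega\ \text{ is dense in }\ Q(\Omega):=\{aK+\eta'\mid \eta'\in V,\ \eta'^2=\eta^2\}.
\end{equation}

\begin{lemma}\label{fermat}
On the Fermat surface there are $\phi\in H^{2,0}$ and $\lambda\in H^{1,1}_0$ such that $v\mapsto v\ip\phi$ is injective on $H^1(TX)$, and $v\mapsto v\ip\lambda$ maps $H^1(TX)$ onto $H^{0,2}$.
\end{lemma}

\begin{proof}
As observed by Stanley \cite{St}, the ring $R=\C[x_0,\dots,x_3]/(x_i^{n-1})$ satisfies the hard Lefschetz theorem for $\ell=\sum x_i$, since it is the cohomology ring of $(\CP^{n-2})^4$. Thus $\ell^{2n-8}\colon R_n\to R_{3n-8}$ and $\ell^{2n}\colon R_{n-4}\to R_{3n-4}$ are bijective. Take $\phi=\ell^{n-4}$ and $\lambda=\ell^{2n-4}$.
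\end{proof}

What matters for self-duality is the \emph{real}-linear map
$$P_\phi\colon H^1(TX_t)\to H^-,\qquad P_\phi(v)=\re(v\ip\phi).$$
The Jacobian ring does not see complex conjugation, so we control this map with the monodromy.

\begin{lemma}\label{rank}
There are $t\in\widetilde U$ and $\phi\in H^{2,0}(X_t)$ such that $P_\phi$ has real rank $\min\{2m,b\}$.
\end{lemma}

\begin{proof}
For $A\in S_{n-4}$ let $\phi_A(t)\in V\otimes\C$ be the corresponding residue class on $X_t$. Put $A_0=\ell^{n-4}$ and define
$$\Psi_t\colon S_{n-4}\oplus S_n\to V\otimes\C,\qquad \Psi_t(A,B)=\phi_A(t)+\partial_B\phi_{A_0}(t),$$
where $\partial_B$ is the derivative in the constant direction $B$. The map $\Psi_t$ is holomorphic in $t$, and a deck transformation composes it with the corresponding element of $\Gamma$. Its image is
$$W_t=H^{2,0}(X_t)\oplus\big(H^1(TX_t)\ip\phi_{A_0}(t)\big).$$
Therefore
\begin{equation}\label{sum}
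\dim_\C(W_t+\overline{W_t})=2p+\operatorname{rank}_\R P_{\phi_{A_0}(t)} .
\end{equation}

Let $q$ be the maximum of \eqref{sum} over $t$. In real bases, the minors of size $q+1$ of the matrix $(\Psi_t\ \ \overline{\Psi_s})$ are holomorphic in $t$ and antiholomorphic in $s$. They vanish for $s=t$, so they vanish identically. Let $W$ be the space $W_t$ at a point over the Fermat surface. It has dimension $p+m$ by Lemma \ref{fermat}. We obtain $\dim(gW+\overline W)\le q$ for all $g\in\Gamma$, and by Zariski density for all $g\in O(V\otimes\C)$.

Choose $g$ so that $W'=gW$ maximizes $\dim(W'+\overline W)$. Suppose that $W'+\overline W\neq V\otimes\C$ and $W'\cap\overline W\neq0$. Then there is a non-isotropic vector $e\notin W'+\overline W$ which is not orthogonal to $W'\cap\overline W$. The reflection $\sigma$ in $e^\perp$ satisfies
$$\sigma W'\cap\overline W=W'\cap\overline W\cap e^\perp .$$
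This lowers the dimension of the intersection and raises that of the sum, a contradiction. Hence $q\ge\min\{2p+2m,\,2p+b\}$, and the lemma follows from \eqref{sum}.
\end{proof}

\section{Solutions of the Einstein-Maxwell equations near a K\"ahler-Einstein metric}\label{solutions}

In this section $n\ge12$. By \eqref{threshold} and Lemma \ref{rank} we may fix a surface $X$ and a holomorphic $2$-form $\phi$ on it such that
\begin{equation}\label{hyp}
P_\phi\text{ is injective and not surjective.}
\end{equation}
Let $h_0$ be the K\"ahler metric on $X$ with $r=-h_0$, and let $H^\pm$ refer to $h_0$. The harmonic representative of $K$ is $\kappa=\omega/2\pi$, so $|\kappa|^2=1/(2\pi^2)$.

For any metric, composition identifies $\Lambda^+\otimes\Lambda^-$ with the trace-free symmetric tensors, and $|\psi\circ\lambda|=|\psi||\lambda|$. If $\psi$ and $\lambda$ are harmonic, then $\psi\circ\lambda$ is divergence-free, being a Maxwell stress tensor. We write $\alpha_h=\alpha_h^++\alpha_h^-$ for the $h$-harmonic representative of a class $\alpha$. The following formula goes back to Donaldson \cite{Do}.

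\begin{lemma}\label{variation}
Let $(h,\Omega)$ vary with a parameter, and suppose that at the initial value $\psi=\Omega_h$ is self-dual and $\lambda$ is an anti-self-dual harmonic form. Then at that value
\begin{equation}\label{var}
\big([\Omega_h^-]\cdot[\lambda]\big)^{\textstyle\cdot}=\dot\Omega\cdot[\lambda]-\frac12\int\langle\dot h,\psi\circ\lambda\rangle\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\frac12\int\lambda\wedge(1-\star_h)\Omega_h$. The derivative of $\Omega_h$ is a closed form in the class $\dot\Omega$, which gives the first term. Since $\lambda$ and $\psi$ are pointwise orthogonal, differentiating $\lambda\wedge\star_h\psi=\langle\lambda,\psi\rangle_h\,dV_h$ gives $\lambda\wedge\dot\star\,\psi=\langle\dot h,\psi\circ\lambda\rangle dV$. This gives the second term.
\end{proof}

Let $B_h=\delta_h+\frac12d\tr_h$ be the Bianchi operator, and write $B_0$ for $B_{h_0}$. The linearization of $h\mapsto r_h+h$ at $h_0$ is $L-\delta^*B_0$, where $L=\frac12\Delta_L+1$ and $\Delta_L$ is the Lichnerowicz Laplacian. We need Koiso's description of $L$ (\cite{Ko}; see also \cite[Section 12.H]{Bes}).
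\begin{itemize}
\item On $J$-invariant symmetric tensors, viewed as $(1,1)$-forms, $\Delta_L$ is the Hodge Laplacian. So $L\geq1$ there, and
\begin{equation}\label{eigen}
L(\kappa\circ\lambda)=\kappa\circ\lambda\quad\text{for anti-self-dual harmonic }\lambda .
\end{equation}
\item A $J$-anti-invariant symmetric tensor, viewed as an endomorphism, is $v+\bar v$ for a $T^{1,0}$-valued $(0,1)$-form $v$. On these tensors $L$ is a positive multiple of the $\bar\partial$-Laplacian acting on $v$.
\end{itemize}
Thus $L\ge0$. Its kernel $Z$ consists of $J$-anti-invariant, trace-free, divergence-free tensors, and $v+\bar v\mapsto[v]$ embeds $Z$ in $H^1(TX)$.

For a $C^{3,1/2}$ metric $h$ near $h_0$, a class $\beta\in H^-$, and a class $\Omega$ with $\Omega^2>0$, set
$$T=2\,\Omega_h^+\circ\beta_h^-,\qquad \xi=B_0h,$$
$$E(h,\beta,\Omega)=r_h+h+T+\delta_h^*\xi,\qquad C(h,\Omega)=\pi[\Omega_h^-].$$
Here $\pi$ is the projection onto $H^-$ along $H^+$. The maps $E$ and $C$ are smooth, with values in $C^{1,1/2}$ and in $H^-$. Since $B_h$ annihilates $r_h$, $h$ and $T$,
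\begin{equation}\label{bianchi}
B_hE=\tfrac12(\nabla^*\nabla-r_h)\xi .
\end{equation}
The class $[\Omega_h^-]$ has negative square unless it vanishes. So $C=0$ means exactly that $\Omega_h$ is self-dual.

\begin{lemma}\label{gauge}
If $h$ is close to $h_0$ and $E=0$, $C=0$, then $(h,\Omega_h+\beta_h^-)$ is a smooth solution of \eqref{em} with $F^+\in\Omega$ and $r_h+h=-T$. It is Einstein only if $\beta=0$.
\end{lemma}

\begin{proof}
As $r_h<0$, \eqref{bianchi} gives $\xi=0$. So $r_h+h=-T$, which implies \eqref{em}. The equation $E=0$ is elliptic in $h$, and smoothness follows by bootstrapping it together with the equations for the harmonic forms. If $T=0$, unique continuation forces $\beta_h^-=0$. Then $\beta^2\ge0$, so $\beta=0$.
\end{proof}

It is convenient to replace $\EH$ by $\I(h)=\int(\Scal+2)\,dV$. Its differential is
\begin{equation}\label{dI}
d\I_h(k)=-\int\langle G(r_h+h),k\rangle\,dV,\qquad G(x)=x-\tfrac12(\tr_hx)h .
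\end{equation}
The solutions in Lemma \ref{gauge} have $\Scal=-4$. For them
\begin{equation}\label{SI}
\EH=-\sqrt{-8\,\I},\qquad\text{and}\qquad \I(h_0)=-4\pi^2K^2 .
\end{equation}

\subsection{Case 1: classes with $\eta^2>0$}

The class $\Omega_0=aK+[\re\phi]$ is represented by the self-dual harmonic form $\psi=a\kappa+\re\phi$, for any $a\in\R$.

\begin{proposition}\label{case1}
There are solutions $(h_\Omega,F_\Omega)$ with $F_\Omega^+\in\Omega$, depending smoothly on $\Omega$ in a neighborhood of $\Omega_0$, and equal to $(h_0,\psi)$ at $\Omega_0$. Moreover, there is a curve $\Omega(s)$ in $Q(\Omega_0)$ with $\Omega(0)=\Omega_0$ such that, for small $s\ne0$, the metric $h_{\Omega(s)}$ is not Einstein and $\EH(h_{\Omega(s)})<\EH(h_0)$.
\end{proposition}

\begin{proof}
Identify $H^-$ with the anti-self-dual harmonic forms of $h_0$. By \eqref{var}, the derivative of $(E,C)$ with respect to $(h,\beta)$ at $(h_0,0,\Omega_0)$ is
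$$(k,\dot\beta)\mapsto(Lk+2\psi\circ\dot\beta,\ Ak),\qquad (Ak)\cdot\lambda=-\frac12\int\langle k,\psi\circ\lambda\rangle dV\quad(\lambda\in H^-).$$
This operator is Fredholm of index zero.

Let $k=v+\bar v\in Z$. Then $k$ is orthogonal to the $J$-invariant tensor $\kappa\circ\lambda$, while $\langle k,\re\phi\circ\lambda\rangle=-\langle\re(v\ip\phi),\lambda\rangle$ pointwise. Hence
\begin{equation}\label{AP}
Ak=-\tfrac12P_\phi[v]\qquad(k\in Z).
\end{equation}

Suppose that $(k,\dot\beta)$ is in the kernel of the derivative. Then
$$\int\langle Lk,k\rangle dV=4(Ak)\cdot\dot\beta=0,$$
so $k\in Z$. By \eqref{AP} and \eqref{hyp}, $k=0$. Then $\psi\circ\dot\beta=0$, so $\dot\beta=0$. The implicit function theorem and Lemma \ref{gauge} now give the family of solutions.

The space $H^-$ is tangent to $Q(\Omega_0)$ at $\Omega_0$. By \eqref{hyp} we may choose the curve so that $\dot\Omega\in H^-$ is not in the image of $P_\phi$. The derivatives $k,\dot\beta$ of the solution at $s=0$ satisfy
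$$Lk+2\psi\circ\dot\beta=0,\qquad Ak+\dot\Omega=0 .$$
By \eqref{AP}, $k\notin Z$. Thus $\dot\beta\neq0$, and the metric is not Einstein for small $s\ne0$. By \eqref{dI}, $\frac d{ds}\I=\int\langle T,\dot h\rangle dV$ along the curve. This vanishes at $s=0$, and
$$\frac{d^2\I}{ds^2}\Big|_{s=0}=2\int\langle\psi\circ\dot\beta,k\rangle dV=-\int\langle Lk,k\rangle dV<0 .$$
The inequality for $\EH$ follows from \eqref{SI}.
\end{proof}

\subsection{Case 2: classes with $\eta^2<0$}

Here we perturb $K$ itself. It is self-dual for all the nearby K\"ahler-Einstein metrics, so the problem is degenerate, and we reduce it to finding a critical point of a function of the moduli.

\begin{proposition}\label{case2}
There are $\eta_0\in V$ with $\eta_0^2<0$, a neighborhood $W$ of $\eta_0$ in $V$, and $\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$ and $\eta\in W$ there is a non-Einstein solution with $F^+\in K+\epsilon\eta$, depending smoothly on $(\epsilon,\eta)$. For each $\epsilon$, the restriction of $\EH$ to $\{\eta\in W\mid\eta^2=\eta_0^2\}$ has non-zero derivative at $\eta_0$.
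\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finite dimensions.} Let $\Pi$ be the $L^2$ projection onto $Z$. For $z\in Z$ small and $\Omega$ near $K$, consider the system
\begin{equation}\label{reduced}
E(h,\beta,\Omega)=w,\qquad C(h,\Omega)=0,\qquad \Pi(h-h_0)=z
\end{equation}
in the unknowns $h$, $\beta\in H^-$ and $w\in Z$. Its linearization at $(h_0,0,0)$ and $\Omega=K$ has index zero. An element of the kernel satisfies
$$Lk+2\kappa\circ\dot\beta=\dot w,\qquad k\perp\kappa\circ H^-,\qquad k\perp Z .$$
Pairing the first equation with $k$ gives $k\in Z$, so $k=0$. Then $\dot w=2\kappa\circ\dot\beta$ is both $J$-invariant and $J$-anti-invariant, so $\dot w=0$ and $\dot\beta=0$.

Hence \eqref{reduced} has a locally unique solution $(h,\beta,w)$, smooth in $(z,\Omega)$. At $(0,K)$ we have $\partial_zh(\dot z)=\dot z$, because $Z\perp\kappa\circ H^-$. Put $f(z,\Omega)=\I(h(z,\Omega))$. We claim that, near $(0,K)$ and in $L^2$ norms,
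\begin{equation}\label{control}
\|\delta_h^*\xi\|\le c\,\|h-h_0\|_{C^1}\|w\|,\qquad \|w\|\le2\|\partial_zf\| .
\end{equation}
The first inequality follows from \eqref{bianchi}, since $r_h<0$ and $B_hw=(B_h-B_0)w$.

For the second, let $k=\partial_zh(w)$. The class $\Omega$ stays self-dual as $z$ varies, so $\int\langle T,k\rangle dV=0$ by \eqref{var}. Then \eqref{dI} gives
$$\partial_zf(w)=-\int\langle G(w-\delta_h^*\xi),k\rangle dV=-(1+o(1))\|w\|^2$$
as $(z,\Omega)\to(0,K)$. This proves \eqref{control}. By Lemma \ref{gauge}, every critical point of $f(\cdot,\Omega)$ near $0$ therefore gives a solution of \eqref{em}.

\smallskip
\emph{Step 2: the metrics $h(z,K)$.} Choose a family of surfaces $X_t$ of degree $n$ with $X_0=X$, parametrized by small $t\in H^1(TX)$, whose Kodaira-Spencer map is the identity. Their K\"ahler-Einstein metrics $g_t$ depend smoothly on $t$. The operator $B_0\delta^*=\frac12(\nabla^*\nabla+1)$ is invertible. So, after pulling back by a smooth family of diffeomorphisms near the identity, we may assume that $B_0g_t=0$. Then $(g_t,0,0)$ solves \eqref{reduced} with $\Omega=K$, and so $g_t=h(z(t),K)$, where $z(t)=\Pi(g_t-h_0)$.

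Write $\alpha_t^\pm$ for the classes $[\alpha^\pm_{g_t}]$, and let $\theta=[\re\phi]$. Extend $\phi$ holomorphically to $\phi(t)\in H^{2,0}(X_t)$. Since $\re\phi(t)$ is self-dual for $g_t$, Griffiths' formula gives
\begin{equation}\label{first}
\theta_t^-=\pm P_\phi(t)+O(|t|^2).
\end{equation}
The left side depends only on $z(t)$, so $t\mapsto z(t)$ is an immersion at $0$ by \eqref{hyp}. As $\dim_\R Z\le2m$, it is a local diffeomorphism. We use $t$ as a coordinate in place of $z$.

\smallskip
\emph{Step 3: expansion of $f$.} Take $\Omega=K+\epsilon\eta$ with $\eta$ in a bounded subset of $V$. Each $g_t$ is a critical point of $\I$ with value $-4\pi^2K^2$. Therefore
\begin{equation}\label{expand}
f=-4\pi^2\big(K^2+\epsilon^2u(t,\epsilon,\eta)\big)
\end{equation}
with $u$ smooth. We claim that
\begin{equation}\label{u}
u(t,0,\eta)=-(\eta_t^-)^2 .
\end{equation}

Fix $t$, let $\kappa$ and $L$ now refer to $g_t$, and let dots denote $\partial_\epsilon$ at $\epsilon=0$. By \eqref{control} and \eqref{expand}, $w$ and $\delta_h^*\xi$ are $O(\epsilon^2)$. Hence
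\begin{equation}\label{lin}
(r_h+h)^{\textstyle\cdot}=-2\kappa\circ\gamma,\qquad\text{where }\gamma=\dot\beta^-_{g_t}.
\end{equation}
Let $\lambda$ be any anti-self-dual harmonic form of $g_t$, and pair \eqref{lin} with the divergence-free tensor $\kappa\circ\lambda$. By \eqref{eigen},
$$\int\langle\dot h,\kappa\circ\lambda\rangle dV=-2|\kappa|^2\int\langle\gamma,\lambda\rangle dV=\pi^{-2}[\gamma]\cdot[\lambda].$$
By \eqref{var}, the left side also equals $2\,\eta\cdot[\lambda]$. Thus
\begin{equation}\label{gamma}
[\gamma]=2\pi^2\eta_t^- .
\end{equation}
Finally, \eqref{dI} and \eqref{lin} give
$$\ddot f=2\int\langle\kappa\circ\gamma,\dot h\rangle dV=4\,\eta\cdot[\gamma]=8\pi^2(\eta_t^-)^2,$$
which is \eqref{u}.

\smallskip
\emph{Step 4: a non-degenerate critical point.} By \eqref{hyp} there is a non-zero class $\lambda\in H^-$ orthogonal to the image of $P_\phi$. For real $s$,
$$u(t,0,\theta+s\lambda)=-(\theta_t^-)^2-2s\,\theta_t^-\cdot\lambda+s^2\big((\lambda_t^+)^2-\lambda^2\big).$$
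By \eqref{first}, and since $\lambda_t^+=O(|t|)$, each of the three terms is critical at $t=0$. The determinant of the Hessian at $t=0$ is a polynomial in $s$. It does not vanish at $s=0$, because $P_\phi$ is injective. So we can choose $s$ large enough that $\eta_0=\theta+s\lambda$ has $\eta_0^2<0$ and the Hessian is non-degenerate.

By the implicit function theorem, $u(\cdot,\epsilon,\eta)$ has a critical point $t(\epsilon,\eta)$, smooth in $(\epsilon,\eta)$ near $(0,\eta_0)$. By Step 1 this gives solutions of \eqref{em}. They are not Einstein for small $\epsilon\ne0$, by \eqref{gamma} and Lemma \ref{gauge}.

Let $u_*(\epsilon,\eta)$ be the critical value. By \eqref{u}, its derivative in $\eta$ at $(0,\eta_0)$ is $\dot\eta\mapsto-2s\,\lambda\cdot\dot\eta$. This is non-zero on $\eta_0^\perp\subset V$, since $\lambda$ is not proportional to $\eta_0$. The same then holds at $(\epsilon,\eta_0)$ for small $\epsilon$. By \eqref{SI} we have $\EH^2=32\pi^2(K^2+\epsilon^2u_*)$, and the proposition follows.
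\end{proof}

\section{The Einstein-Hilbert functional}\label{functional}

\subsection{Moving the class}

For real $c\neq0$, replacing $(F^+,F^-)$ by $(cF^+,c^{-1}F^-)$ identifies $\M_\Omega$ with $\M_{c\Omega}$. Pulling back by an orientation-preserving diffeomorphism $\Phi$ identifies $\M_\Omega$ with $\M_{\Phi^*\Omega}$. Neither operation changes $\EH$ or $\nu$. So \eqref{dense} gives the following.

\begin{lemma}\label{transfer}
Let $\Omega$ be irrational, and let $O\subset Q(\Omega)$ be open and non-empty. Suppose that for each $\Omega'\in O$ we are given a solution with $F^+\in\Omega'$, whose value $S(\Omega')$ of $\EH$ is continuous in $\Omega'$. Then the solutions with $\Omega'\in O\cap\Gamma\Omega$ pull back to elements of $\M_\Omega$, and their values of $\EH$ are dense in $S(O)$. \qed
\end{lemma}

We also need to know which values K\"ahler solutions can take.

\begin{lemma}\label{values}
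Let $(h,F)$ be a solution on $M_n$ with $F^+\in\Omega$. If $h$ is K\"ahler, or $(h,F)$ is strongly Hermitian, for some complex structure $J$, then $\EH(h)^2$ equals $32\pi^2K^2$ or $32\pi^2K^2\nu(\Omega)$.
\end{lemma}

\begin{proof}
If $J$ induced the opposite orientation, we would have a simply connected surface with $c_1^2-3c_2=4n^2-10n>0$, which the Miyaoka-Yau inequality excludes. So $J$ induces the given orientation. By \cite{FM}, $(M_n,J)$ is then of general type with $c_1=\pm K$. In particular, $h$ is K\"ahler in the strongly Hermitian case too \cite{LeJGP}.

If $\omega$ is the K\"ahler form, then $\EH^2=32\pi^2(K\cdot[\omega])^2/[\omega]^2$. If $h$ is Einstein, $[\omega]$ is a multiple of $K$. Otherwise $2F^+\circ F^-=\omega\circ\rho_0$ is non-zero on an open set. There $F^+$ is a multiple of $\omega$, and the factor is locally constant because both forms are closed. By unique continuation, $[\omega]$ is a multiple of $\Omega$.
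\end{proof}

Finally, Seiberg-Witten theory gives $\int\Scal^2dV\ge32\pi^2[K_h^+]^2$ for every metric $h$ on $M_n$ \cite{Le96,Le08}. We always have $[K_h^+]^2\ge K^2$. If $h\in\mathscr G_\Omega$, then $[K_h^+]^2\ge(K\cdot\Omega)^2/\Omega^2$ by the Cauchy-Schwarz inequality. Since $\EH^2=\int\Scal^2dV$ for solutions of \eqref{em},
\begin{equation}\label{lower}
\inf_{\M_\Omega}\EH^2\ge\inf_{\mathscr G_\Omega}\int\Scal^2dV\ge32\pi^2K^2\max\{1,\nu(\Omega)\}.
\end{equation}
For the rest of this section, $\Omega=aK+\eta$ is irrational.

\subsection{Case where $\nu>1$ and $n\ge5$}

We may assume that $a>0$. For a class $\alpha$ with $\alpha^2>0$ put
$$\alpha^*=2\,\frac{K\cdot\alpha}{\alpha^2}\,\alpha-K,\qquad\text{so that}\quad(\alpha^*)^2=K^2,\quad\alpha^*\cdot\alpha=K\cdot\alpha .$$
If $\alpha$ and $\alpha^*$ are both K\"ahler classes on a surface with $K$ ample, then the K-energy of $\alpha$ is proper \cite{SW}, and so $\alpha$ contains a cscK metric \cite{CC}.

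By the Noether-Lefschetz theorem and Lemma \ref{fermat}, there is a surface $X$ of Picard number one, near the Fermat surface, on which $v\mapsto v\ip\lambda$ maps onto $H^{0,2}$ for some $\lambda\in H^{1,1}_0$. This is a Zariski open condition on $\lambda$. We may therefore take $\lambda$ real, and scale it so that $\lambda^2=\eta^2$.

Let $\alpha=aK+\lambda\in Q(\Omega)$. Both $\alpha$ and $\alpha^*$ lie in the component of the positive cone of $H^{1,1}(X,\R)$ that contains $K$. The class of every curve in $X$ is a positive multiple of $K$. So $\alpha$ and $\alpha^*$ are positive on all curves, and hence are K\"ahler by the criterion of Buchdahl and Lamari \cite{Bu,Lam}.

Consider the bundle over $\widetilde U$ with fibers $H^{1,1}(X_t,\R)$. By the choice of $\lambda$, its projection to $H^2(M_n,\R)$ is a submersion at $(X,\alpha)$. This is Green's criterion \cite[Section 5.3.4]{Vo}. The K\"ahler classes form an open subset of the bundle, by the Kodaira-Spencer stability theorem. So for every $\alpha'$ near $\alpha$, both $\alpha'$ and $\alpha'^*$ are K\"ahler on some $X_t$ near $X$, and $\alpha'$ contains a cscK metric.

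By \eqref{dense} we may take $\alpha'\in\Gamma\Omega$. Pulling back gives a cscK metric with K\"ahler class $\Omega$. It has $\EH^2=32\pi^2K^2\nu(\Omega)$, so equality holds in \eqref{lower}.

\subsection{Case where $\nu<1$ and $5\le n\le11$}

By \eqref{threshold}, the map $P_\phi$ of Lemma \ref{rank} is surjective. In the notation of the proof of that lemma, $(t,A)\mapsto\re\phi_A(t)\in V$ is therefore a submersion at some point. Its image contains a non-empty open cone of classes of positive square, and by \eqref{dense} this cone meets $\Gamma\eta$.

Hence $\Omega$ is represented by a self-dual harmonic form $F=a\kappa+\re\phi$ of some K\"ahler-Einstein metric $h$. The solution $(h,F)$ has $\EH^2=32\pi^2K^2$, so equality holds in \eqref{lower}. If $a\ne0$, the form $F$ vanishes nowhere and so is symplectic.

\subsection{Case where $\nu<1$ and $n\ge12$}

Rescale $\phi$ in \eqref{hyp} so that $[\re\phi]^2=\eta^2$, and apply Proposition \ref{case1} to $\Omega_0=aK+[\re\phi]\in Q(\Omega)$. Let $O$ be the set of $\Omega'\in Q(\Omega)$ near $\Omega_0$ for which $h_{\Omega'}$ is not Einstein. It is open and contains $\Omega(s)$ for small $s\ne0$. Hence, for some $\delta>0$,
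$$S(O)\supset\big(-4\pi\sqrt{2K^2}-\delta,\ -4\pi\sqrt{2K^2}\big).$$
By Lemma \ref{transfer}, the values of $\EH$ on the non-Einstein elements of $\M_\Omega$ are dense in this interval. In particular, equality holds in \eqref{lower}. If $a\neq0$, then $F^+_{\Omega'}$ is close to $a\kappa+\re\phi$, and so is symplectic. Theorem \ref{existence} is now proved in all cases.

\subsection{Case where $1<\nu<\nu_0$ and $n\ge12$}

Take $\eta_0$ and $\epsilon_0$ from Proposition \ref{case2}, with $\epsilon_0$ so small that $K^2+\epsilon_0^2\eta_0^2>0$, and set
$$\nu_0=\frac{K^2}{K^2+\epsilon_0^2\eta_0^2}>1 .$$
If $1<\nu(\Omega)<\nu_0$, then after rescaling $\Omega$ we have $K+\epsilon\eta_0\in Q(\Omega)$ for some $0<\epsilon<\epsilon_0$. Proposition \ref{case2} gives non-Einstein solutions over a neighborhood $O$ of this point in $Q(\Omega)$, and $S(O)$ contains an open interval. By Lemma \ref{transfer}, the values of $\EH$ on the non-Einstein elements of $\M_\Omega$ are dense in that interval.

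In this case and the previous one, Lemma \ref{values} shows that discarding the K\"ahler and strongly Hermitian solutions removes only finitely many values. Since $\EH$ is constant on the components of $\M_\Omega$, this proves Theorem \ref{components}.

\section{Addendum: del Pezzo surfaces with the opposite orientation}\label{addendum}

Equations \eqref{em} do not depend on the orientation, but reversing it exchanges $F^+$ and $F^-$. For a cscK metric, one then fixes the class of $\rho_0$ and leaves the K\"ahler class free. This leads to Theorem \ref{delpezzo}.

Let $X$ be a del Pezzo surface obtained by blowing up $k$ points of $\CP^2$, with $4\le k\le8$. Then $M$ is $X$ with its orientation reversed. We compute all intersection numbers on $X$, so that $c_1^2=9-k$, and normalize $\Omega^2=-1$.

Every isometry of $H^2(X,\mathbb Z)$ is induced by a diffeomorphism \cite{Wa}, and $\Omega^\perp$ has signature $(1,k-1)$. By Lemma \ref{orbit}, the classes $\Omega'=\Phi^*\Omega$ are dense in the quadric of classes of square $-1$. In particular, the numbers $x=c_1\cdot\Omega'$ are dense in $\R$.

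The surface $X$ has a K\"ahler-Einstein metric \cite{Ti} and no non-zero holomorphic vector fields. So all classes near $c_1$ contain cscK metrics \cite{LS}. Since $c_1^\perp$ is negative definite, the classes $\Omega'$ with $|x|\le1$ form a bounded set. Hence there is $x_0>0$ such that, whenever $0<|x|<x_0$, there is a cscK metric $h$ with
$$[\omega]=c_1+x\Omega' .$$
We have $c_1\cdot[\omega]=[\omega]^2=9-k+x^2$. Therefore
$$[\rho_0]=2\pi(c_1-[\omega])=-2\pi x\,\Omega',\qquad \EH(h)=4\pi\sqrt{2(9-k+x^2)} .$$
On $M$, the self-dual part of $F=\omega+\rho_0/2$ is $\rho_0/2$. After rescaling $F^\pm$ and pulling back, we obtain an element of $\M_\Omega$ with this value of $\EH$. The values of $x$ are dense in $(0,x_0)$, and Theorem \ref{delpezzo} follows.

\begin{remark}
All three theorems rely on a non-discrete orbit of the diffeomorphism group in $H^2(M,\R)$. They do not decide whether $\M_\Omega$ has finitely many components when $\Omega$ is rational. Nor do they decide it for the $S^2$-bundles of \cite{Le15,KT}, whose diffeomorphisms act on $H^2$ through a finite group.
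\end{remark}

\end{document}
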